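\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\title{\textbf{Quadrics and Cones in Focal Surfaces\\ of Smooth Congruences}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The focal surface of a line congruence in $\PP^3$ is the envelope of its
lines. Arrondo, Bertolini and Turrini conjectured that the focal surface of a
smooth congruence has no unexpected components, unless the congruence consists
of the secants of a curve, or of the bitangents or flexes of a surface. We
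disprove this conjecture. A smooth quadric can be a component of arbitrarily
high multiplicity. The cone over any smooth plane curve of degree at least five
can be a component that the general line does not touch. We also classify the
smooth congruences of large degree whose lines touch a surface of given degree.
That surface must be a smooth quadric.
\end{abstract}

\section{Introduction}

A {\em congruence} is a surface $S$ in the Grassmannian $G$ of lines in complex
projective $3$-space. A general point of $\PP^3$ lies on finitely many lines of
$S$, and the {\em focal surface} is the locus where two of them come together.
In optics, the lines are light rays and the focal surface is their caustic.
Algebraic congruences and their focal surfaces were studied at length in the
nineteenth century, notably by Kummer \cite{Kum}; see also the book \cite{Jes}.
The modern theory concentrates on congruences that are smooth surfaces in $G$,
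which behave much like smooth surfaces in $\PP^4$ \cite{AS}.

There are two versions of the focal surface. The {\em total} focal surface is a
branch divisor, so its components have multiplicities. The {\em strict} focal
surface is the part swept out by the focal points of the general lines of $S$.
Arrondo, Bertolini and Turrini \cite{ABT} computed the invariants of the total
focal surface. They found unexpected components for three kinds of congruences:
the secant lines of a curve, the bitangent lines of a surface, and the flex
lines of a surface. We call these congruences {\em exceptional}. The conjecture
made in \cite{ABT} is that they are the only ones with such components. It can
be stated in three ways, each asserting that a smooth congruence must be
exceptional if its total focal surface
\begin{itemize}
\item[(A)] is reducible, or
\item[(B)] is not reduced, or
\item[(C)] has a component outside the strict focal surface.
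\end{itemize}
We show that all three statements fail, in arbitrarily large degree. This
remains so when the curve or surface that defines an exceptional congruence is
allowed to be singular or reducible.

For (A), there is a warning in classical line geometry. The singular lines of a
general quadratic complex form a smooth K3 surface, and each of them touches the
Kummer surface of the complex at a distinguished point \cite[Chapter 6]{GH}. Our
examples are of a different nature. They come from surfaces in $\PP^3$ with an
involution, and from sections of a vector bundle on $G$.

The paper is organized as follows. Section \ref{sec2} reviews focal points and
gives a local test which certifies that a congruence is not exceptional. In
Section \ref{sec3} we describe all smooth congruences of tangent lines to a
smooth quadric. These refute (A) and (B), by Theorem \ref{thm:quadric}. In
Section \ref{sec4} we construct smooth congruences whose total focal surface
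contains a prescribed cone. These refute (A) and (C), by Theorem \ref{thm:cone}.
Section \ref{sec5} shows that the role of the quadric is no accident: the
congruences of Section \ref{sec3} are the only smooth congruences of large
degree with a strict focal component of small degree (Theorem \ref{thm:only}).

Sections \ref{sec2}--\ref{sec4} need little beyond Bertini's Theorem. In
Section \ref{sec5} we also use resolution of singularities and the Hodge Index
Theorem, for which we refer to \cite{Laz}.

\section{Congruences and Focal Points}
\label{sec2}

We work over $\CC$. All congruences are irreducible. The material in the first
two subsections is classical, and more details can be found in \cite{ABT}.

\subsection{Lines in Space}

The Grassmannian $G$ is a smooth quadric in $\PP^5$, with hyperplane class $H$.
It carries the tautological subbundle $U$ and quotient bundle $Q$, both of rank
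two. Its tangent bundle is ${\rm Hom}(U,Q)$. Thus a tangent vector $t$ at a line
$\ell$ assigns to each point $x \in \ell$ its velocity $t(x)$, taken modulo
$\ell$. If $\Pi$ is a plane containing $\ell$, then the condition $t(x) \in \Pi$
is well defined.

A congruence $S$ has {\em bidegree} $(a,b)$ if $a$ of its lines pass through a
general point and $b$ of its lines lie in a general plane. Its degree in $\PP^5$
is $a+b$, and its self-intersection in $G$ is $a^2+b^2$. We assume $a>0$. This
excludes only the congruence of all lines in a plane.

Given affine coordinates $(s,y_1,y_2)$ on $\PP^3$, the lines near the $s$-axis
have equations
\begin{equation}
\label{eq:chart}
y_1 = z_{11} + s z_{12}, \qquad y_2 = z_{21} + s z_{22}.
\end{equation}
The $z_{ij}$ are local coordinates on $G$, and the Pl\"ucker coordinates are
$1$, the four $z_{ij}$, and $\det(z_{ij})$.

\begin{lemma}
\label{lem:jets}
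Let $\ell_1$ and $\ell_2$ be skew lines. There is a section of $\OO_G(2)$ with
any prescribed $2$-jet at $\ell_1$ and with vanishing $1$-jet at $\ell_2$.
\end{lemma}

\begin{proof}
Let $\ell_1$ be the $s$-axis, and let $\ell_2$ be the line at infinity of the
plane $s=0$. Every polynomial of degree at most two in the $z_{ij}$ is a
quadratic form in the first five Pl\"ucker coordinates. These five coordinates
vanish at $\ell_2$.
\end{proof}

Let $F$ be a smooth germ of a surface at $x \in \PP^3$, with tangent plane
$\Pi$. A line $L$ is a {\em simple tangent} of $F$ if it meets $F$ at $x$ with
multiplicity exactly two. The equation of $F$ then has a unique critical point
near $x$ on each line near $L$, and tangency means that the critical value is
zero. Hence the tangent lines of $F$ form a smooth threefold near $L$, with
tangent space
\begin{equation}
\label{eq:tangentspace}
\{\, t \in T_L G \,:\, t(x) \in \Pi \,\}.
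\end{equation}

\subsection{The Focal Surface}

Let $S$ be a smooth congruence, and let
$I_S = \{(x,\ell) \in \PP^3 \times S : x \in \ell\}$. The projection
$I_S \to \PP^3$ has degree $a$. We write $\Phi$ for its ramification divisor. A
point $x \in \ell$ is a {\em focal point} of $\ell$ if $(x,\ell) \in \Phi$.
Equivalently, the map $t \mapsto t(x)$ has rank at most one on $T_\ell S$. This
is a quadratic equation for $x$. So, either $\ell$ has two focal points, counted
with multiplicity, or all of its points are focal.

The {\em total focal surface} is the push-forward of the divisor $\Phi$ to
$\PP^3$. The {\em strict focal surface} is the union of the two-dimensional
images of those components of $\Phi$ that dominate $S$. We shall use the
following three facts.
\begin{itemize}
\item[(F1)] If the general line of $S$ meets a fixed curve at $x$, or is tangent
to a fixed surface at a smooth point $x$, then $x$ is focal. Indeed, all
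velocities $t(x)$ lie in one plane through the line.
\item[(F2)] The general line of $S$ is tangent to each component $Y$ of the
strict focal surface. Indeed, at a general point $(x,\ell)$ of the corresponding
component of $\Phi$, the differential of $I_S \to \PP^3$ has rank two. Its image
is $T_xY$, and it contains the direction of $\ell$.
\item[(F3)] Any other component of $\Phi$ consists of the lines in a curve
$C \subset S$, and these lines sweep out a developable surface. Indeed, for
$\ell \in C$, every point of $\ell$ is annihilated by a nonzero element of
$T_\ell S$. These elements then have a common image $\Pi$, and the plane $\Pi$
is tangent to the ruled surface along all of $\ell$.
\end{itemize}

Suppose that $\ell$ has exactly two focal points $x_1 \neq x_2$. The velocities
at $x_i$ span a plane $\Pi_i \supset \ell$, and $\Pi_1 \neq \Pi_2$. Choose the
chart (\ref{eq:chart}) so that $x_1$ and $x_2$ are the points $s=0$ and
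$s=\infty$, and $\Pi_i = \{y_i=0\}$. With $u=z_{12}$ and $v=z_{21}$, the
congruence has local equations
\begin{equation}
\label{eq:normalform}
z_{11} = A(u,v), \qquad z_{22} = B(u,v),
\end{equation}
where $A$ and $B$ have no constant or linear terms.

\begin{lemma}
\label{lem:sheet}
For a congruence of the form (\ref{eq:normalform}), the map that sends a line to
its focal point near $x_1$ is an immersion at $\ell$ if and only if
$A_{uu}(0) \neq 0$. In that case its image $F$ has tangent plane $\Pi_1$, and
$\ell$ is a simple tangent of $F$. Any given line $L$ with
$x_1 \in L \subset \Pi_1$ is a simple tangent of $F$ if the quadratic part of
$A$ is general. The same holds for $x_2$, $\Pi_2$ and $B$, with $u$ and $v$
exchanged.
\end{lemma}

\begin{proof}
The map $I_S \to \PP^3$ is $(s,u,v) \mapsto (s,\,A+su,\,v+sB)$. Its Jacobian
equals
$$ (A_u+s)(1+sB_v) - sA_vB_u . $$
The root near zero is $s=-A_u+O(2)$, where $O(k)$ denotes terms of order at
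least $k$ in $u,v$. The focal point is therefore
$$ \bigl(\, -A_u+O(2),\ \ A-uA_u+O(3),\ \ v+O(3) \,\bigr). $$
This proves the claims about the immersion and the tangent plane. Along $y_2=0$
we find $y_1=-s^2/(2A_{uu}(0))+\cdots$, so $\ell$ is a simple tangent. For
$A=(\epsilon v^2-u^2)/2$, the surface $F$ is
$y_1=(s^2+\epsilon y_2^2)/2+\cdots$. Hence $L$ is a simple tangent for all but
at most one value of $\epsilon$. The last claim follows by exchanging $x_1$ and
$x_2$.
\end{proof}

\subsection{Secants, Bitangents and Flexes}

Let $\Sigma \subset \PP^3$ be a reduced surface. A {\em bitangent} is a line that
is tangent to $\Sigma$ at two distinct smooth points. A {\em flex} is a line that
has contact of order at least three at a smooth point. A congruence is
{\em exceptional} if it is the two-dimensional part of the closure of the set of
all secants of a reduced curve, of all bitangents of some $\Sigma$, or of all
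flexes of some $\Sigma$. The word ``all'' matters here, since by (F2) a typical
congruence is one component of the bitangents of its own focal surface.

\begin{proposition}
\label{prop:test}
Let $S$ be a smooth congruence in which some line has exactly two distinct focal
points. Suppose that the strict focal surface contains smooth germs $F'$ and
$F''$ with a common simple tangent $L \notin S$, such that the two points of
contact are distinct and the two tangent planes are distinct. Then $S$ is not
exceptional.
\end{proposition}

\begin{proof}
The general line of $S$ has two distinct focal points. If $S$ consists of the
secants of a curve, then both lie on that curve by (F1), and the strict focal
surface is empty. This is not the case.

Suppose that $S$ consists of the flexes of $\Sigma$. The point of contact is
focal by (F1). If it moves in a surface, then the general line of $S$ is a
simple tangent of that surface by Lemma \ref{lem:sheet}, a contradiction. If it
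does not, then the flexes at general points of $\Sigma$ form a family of
dimension at most one, so they lie in $\Sigma$. The components of $\Sigma$ are
then quadrics or developable surfaces. The flexes not contained in such a
surface lie in finitely many planes. This contradicts $a>0$.

Finally, suppose that $S$ consists of the bitangents of $\Sigma$. By (F1), the
two points of contact are the two focal points. Hence $\Sigma$ contains $F'$ and
$F''$. Let $x',x''$ be the points of contact of $L$, and let $\Pi',\Pi''$ be the
tangent planes. Rotating $L$ about $x'$ inside $\Pi'$ moves $x''$ out of
$\Pi''$. By (\ref{eq:tangentspace}), this pencil of tangents of $F'$ is
transversal to the threefold of tangents of $F''$. It follows that the common
tangents near $L$ form a smooth surface, and that the point of contact maps this
surface locally isomorphically onto $F'$. The same holds for $F''$. A general
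common tangent near $L$ thus touches $\Sigma$ at two distinct smooth points.
Therefore $L \in S$, a contradiction.
\end{proof}

\begin{remark}
\label{rem:open} \rm
Suppose that the germs $F'$ and $F''$ are either fixed or obtained from
Lemma \ref{lem:sheet}. The hypotheses of Proposition \ref{prop:test} then persist
under small perturbations of the equations of $S$. Indeed, the germs vary
continuously, and a common simple tangent near $L$ survives by the
transversality seen in the proof. It therefore suffices to check them for one
member of a linear system, which only needs to be smooth near the lines
involved. If the general member is smooth, then we obtain a nonempty set of
smooth non-exceptional members that is open in the classical topology.
\end{remark}

\section{Tangents to a Quadric}
\label{sec3}

We identify $\PP^3$ with $\PP(\CC^2 \otimes \CC^2)$, and we let $Y$ be the smooth
quadric of all points $\xi \otimes \eta$. The Pl\"ucker space decomposes as
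$$ \wedge^2 (\CC^2 \otimes \CC^2) \,=\,
{\rm Sym}^2 \CC^2 \,\oplus\, {\rm Sym}^2 \CC^2 . $$
The two rulings of $Y$ through $\xi \otimes \eta$ have the Pl\"ucker vectors
$(\xi^2,0)$ and $(0,\eta^2)$. They span the pencil of tangent lines at that
point. Hence the threefold $W_Y \subset G$ of all tangent lines is the image of
an auxiliary projective $3$-space under the map
\begin{equation}
\label{eq:cover}
(\xi_0:\xi_1:\eta_0:\eta_1) \,\longmapsto\,
(\xi_0^2 : \xi_0\xi_1 : \xi_1^2 : \eta_0^2 : \eta_0\eta_1 : \eta_1^2).
\end{equation}
These six monomials generate the ring of forms of even degree that are invariant
under the involution $\iota : (\xi,\eta) \mapsto (\xi,-\eta)$. Therefore
$W_Y \simeq \PP^3/\iota$. The involution fixes the two lines $\xi=0$ and
$\eta=0$. Along their images, $W_Y$ is locally the product of a smooth curve and
a two-dimensional quadric cone.

Let $\FF_m$ be the space of forms $f(\xi,\eta)$ of degree $2m+2$ that are odd in
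$\xi$ and odd in $\eta$. It is spanned by the products of the $\xi_i\eta_j$ with
forms of degree $m$ in the Pl\"ucker coordinates. For nonzero $f \in \FF_m$, we
write $S_f \subset W_Y$ for the image of the surface $\{f=0\}$ under
(\ref{eq:cover}).

\begin{proposition}
\label{prop:Sf}
For $m \geq 0$ and general $f \in \FF_m$, the surface $S_f$ is a smooth
congruence of bidegree $(2m+2,2m+2)$. Conversely, every smooth congruence in
$W_Y$ equals $S_f$ for some $m$ and some $f \in \FF_m$.
\end{proposition}

\begin{proof}
The base locus of $\FF_m$ consists of the two fixed lines. Near the line
$\eta=0$ we have
$$ f \,=\, f_0(\xi)\,\eta_0 + f_1(\xi)\,\eta_1 + O(\eta^3), $$
where $f_0$ and $f_1$ are general binary forms, so they have no common zero. The
same holds near $\xi=0$. By Bertini's Theorem, $Z=\{f=0\}$ is smooth, and hence
irreducible. The fixed locus of $\iota$ on $Z$ is the union of the two lines. An
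involution of a smooth surface without isolated fixed points has a smooth
quotient. Thus $S_f = Z/\iota$ is smooth.

The map (\ref{eq:cover}) is given by quadrics and has degree two, so $S_f$ has
degree $4(2m+2)/2 = 4m+4$. Replacing $\eta$ by $\sqrt{-1}\,\eta$ preserves
$\FF_m$ and changes the sign of three Pl\"ucker coordinates. This is an
orthogonal transformation of determinant $-1$, so it exchanges the two families
of planes in $G$. Hence $a=b$.

Conversely, let $S \subset W_Y$ be a smooth congruence. Its preimage under
(\ref{eq:cover}) is defined by a square-free form $f$, which is even or odd in
each of $\xi$ and $\eta$. Suppose that $f$ is even in $\eta$. It has a zero on
the line $\eta=0$, say with $\xi_0 \neq 0$. The invariant function
$f/\xi_0^{\deg f}$ generates the ideal of $S$ in $W_Y$ near the image of that
point. The Zariski tangent space of $W_Y$ has dimension four there, so that of
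$S$ has dimension at least three. This is a contradiction. Hence $f$ is odd in
$\eta$, and likewise in $\xi$.
\end{proof}

Our first main result shows that statements (A) and (B) are false.

\begin{theorem}
\label{thm:quadric}
For every $m \geq 2$ there is a nonempty open set of forms $f \in \FF_m$ with
the following properties. The congruence $S_f$ is smooth and not exceptional.
Its strict focal surface has two components, one of which is the quadric $Y$.
The multiplicity of $Y$ in the total focal surface equals $m$.
\end{theorem}

\begin{proof}
Let $\ell$ be a simple tangent of $Y$, with point of contact $x_1$ and tangent
plane $\Pi_1$. Choose a second point $x_2 \in \ell$ and a second plane
$\Pi_2 \supset \ell$. Then $x_2 \notin Y$, and the conic $Y \cap \Pi_2$ is
smooth. It has two tangents through $x_2$. One is $\ell$, and we call the other
one $L$. The line $L$ is a simple tangent of $Y$, at a point different from
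$x_2$ and with tangent plane different from $\Pi_2$.

We use the chart (\ref{eq:chart}) adapted to $x_1,x_2,\Pi_1,\Pi_2$. By
(\ref{eq:tangentspace}), the threefold $W_Y$ is tangent to $z_{11}=0$ at $\ell$,
and $u,v,z_{22}$ are local coordinates on it. Fix a form $f' \in \FF_{m-2}$ that
vanishes at neither $\ell$ nor $L$. Consider the forms $f=f'q$, where $q$ is a
quadric in the Pl\"ucker coordinates whose $1$-jet at $\ell$ is $z_{22}$. Near
$\ell$, the surface $S_f$ has the form (\ref{eq:normalform}). For general such
$q$, the quadratic part of $B$ is general by Lemma \ref{lem:jets}. Also
$q(L) \neq 0$, because we may add to $q$ the square of any linear form that
vanishes at $\ell$.

By Lemma \ref{lem:sheet}, the focal points near $x_2$ form a smooth germ $F''$
that has tangent plane $\Pi_2$ and simple tangent $L$. We take $F'$ to be the
germ of $Y$ at its point of contact with $L$. By Remark \ref{rem:open} and
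Proposition \ref{prop:Sf}, this configuration persists for an open set of forms
$f$ such that $S_f$ is smooth. We shrink this set so that $f$ is general.

The tangent lines of $Y$ at a general point $\xi \otimes \eta$ are the images of
the points $(\lambda\xi:\mu\eta)$. The restriction of $f$ to these points is
$\lambda\mu$ times a form of degree $m$ in $\lambda^2,\mu^2$. Hence, apart from
the two rulings, exactly $m$ lines of $S_f$ touch $Y$ there. By (F1), the points
of contact form a component of $\Phi$ that is birational to $S_f$ and has degree
$m$ over $Y$. In particular, $F'$ lies in the strict focal surface, and $S_f$ is
not exceptional by Proposition \ref{prop:test}.

Since the two focal points of a general line are distinct, $\Phi$ has exactly
two components that dominate $S_f$, each with multiplicity one. The image of the
second one contains $F''$, so it is a surface different from $Y$. No further
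component of $\Phi$ maps onto $Y$, by (F3), because $Y$ is not developable.
Hence $Y$ has multiplicity $m$.
\end{proof}

\begin{example} \rm
The sextic form
$$ f \,=\, \xi_0^5\eta_0 + \eta_0^5\xi_1 + \xi_1^5\eta_1 + \eta_1^5\xi_0 $$
lies in $\FF_2$. It defines a smooth surface. Indeed, at a singular point the
four monomials $M_i$ satisfy $5M_{i+1}+M_i=0$ cyclically, so they all vanish,
and the partial derivatives then force all coordinates to vanish. Thus $S_f$ is
a smooth congruence of bidegree $(6,6)$. Its lines that touch $Y$ at a general
point $\xi \otimes \eta$, other than the rulings, are given by
$$ \lambda^4 (\xi_0^5\eta_0 + \xi_1^5\eta_1) +
\mu^4 (\eta_0^5\xi_1 + \eta_1^5\xi_0) \,=\, 0 . $$
This equation has two solutions $(\lambda^2:\mu^2)$. Hence the total focal
surface of $S_f$ contains the quadric $Y$ at least twice.
\hfill $\diamondsuit$
\end{example}

\section{Cones}
\label{sec4}

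We next construct components that the general line of the congruence does not
touch. Fix an affine chart $\CC^3 \subset \PP^3$ with origin $p$. A line with
direction $w$ through a point $q$ has the Pl\"ucker coordinates
$(w,\, q \times w)$. The lines through $p$ form a plane $P \subset G$, whose ideal
$I_P$ is generated by the three coordinates of $q \times w$.

Let $g(w)$ be a ternary form of degree $r \geq 3$ that defines a smooth plane
curve $C \subset P$. The lines in $C$ sweep out the cone $K=\{g=0\}$ with vertex
$p$. The gradient $\nabla g(w)$ is a linear form on $\PP^3$ that vanishes at
$p$, and its coefficients have degree $r-1$ in the Pl\"ucker coordinates.
Restricting this linear form to the line itself gives a section
$$ \sigma_0 \,\in\, H^0\bigl(G,\,U^*(r-1)\bigr). $$
We perturb $\sigma_0$ by terms that vanish doubly along $P$. To be precise, let
$\mathcal{A}_g$ be the affine space of sections $\sigma_0+\sum_i h_i\tau_i$,
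where the $h_i$ are quadratic forms in the generators of $I_P$ and the $\tau_i$
are sections of $U^*(r-3)$. We write $S_\sigma$ for the zero scheme of
$\sigma \in \mathcal{A}_g$.

\begin{proposition}
\label{prop:cone}
For general $\sigma \in \mathcal{A}_g$, the scheme $S_\sigma$ is a smooth
congruence of bidegree $(r^2-r,\,r^2-r+1)$, and its total focal surface contains
the cone $K$.
\end{proposition}

\begin{proof}
Near $P$, the two components of $\sigma_0$ are
$$ \nabla g(w) \cdot w \,=\, r\,g(w) \qquad \text{and} \qquad
\nabla g(w) \cdot q . $$
The plane $P$ is given by $q=0$, and $\sigma$ agrees with $\sigma_0$ to first
order along $P$. Hence $S_\sigma \cap P = C$. At a line in $C$, the tangent space
of $S_\sigma$ is defined by
\begin{equation}
\label{eq:beta}
\nabla g(w) \cdot \delta w \,=\, \nabla g(w) \cdot \delta q \,=\, 0.
\end{equation}
These equations are independent because $C$ is smooth. So $S_\sigma$ is a smooth
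surface along $C$. Outside $P$, the sections $h_i\tau_i$ generate $U^*(r-1)$,
and Bertini's Theorem applies. The smooth surface $S_\sigma$ is connected, being
the zero locus of a section of an ample bundle of rank two on a fourfold
\cite[\S 7.1]{Laz}. Its class is $c_2(U^*)+r(r-1)H^2$. The class $c_2(U^*)$ has
bidegree $(0,1)$ and $H^2$ has bidegree $(1,1)$.

A tangent vector $(\delta w,\delta q)$ at a line in $C$ moves the point
$\lambda w$ with velocity $\lambda\,\delta w+\delta q$. By (\ref{eq:beta}), all
these velocities lie in the tangent plane of $K$ along the line. Hence every
point of every line in $C$ is focal.
\end{proof}

Our second main result shows that statement (C) is false.

\begin{theorem}
\label{thm:cone}
Let $K \subset \PP^3$ be the cone over any smooth plane curve of degree
$r \geq 5$. There is a smooth congruence of bidegree $(r^2-r,\,r^2-r+1)$ that is
not exceptional, and for which $K$ is a component of the total focal surface but
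not of the strict focal surface.
\end{theorem}

\begin{proof}
Let $L$ be a line through $p$ that does not lie on $K$. No section in
$\mathcal{A}_g$ vanishes at $L$. Choose general points $x',x'' \in L$ and general
planes $\Pi',\Pi'' \supset L$. Let $\ell'$ be a general line with
$x' \in \ell' \subset \Pi'$, and let $\ell''$ be a general line with
$x'' \in \ell'' \subset \Pi''$. These two lines are skew, they avoid $p$, and
$\ell'$ meets $K$ transversally.

Fix a generator $h$ of $I_P$ that vanishes at neither $\ell'$ nor $\ell''$, and
two sections $e_1,e_2$ of $U^*$ that form a basis at both lines. The space
$\mathcal{A}_g$ contains
$$ \sigma \,=\, \sigma_0 + h^{r-3}(q_1e_1+q_2e_2) $$
for all quadrics $q_1,q_2$ in the Pl\"ucker coordinates. By
Lemma \ref{lem:jets}, we can prescribe the $1$-jets of $\sigma$ at $\ell'$ and
$\ell''$. We do this so that $S_\sigma$ has the form (\ref{eq:normalform}) near
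both lines, with $(x_1,\Pi_1)$ equal to $(x',\Pi')$ at the first line and to
$(x'',\Pi'')$ at the second. By the same lemma, the $2$-jet at either line can
still be varied freely. A general such $\sigma$ thus satisfies the genericity
condition of Lemma \ref{lem:sheet} at both lines. We obtain smooth focal germs
$F'$ at $x'$ and $F''$ at $x''$, with common simple tangent $L$.

By Remark \ref{rem:open}, we may perturb $\sigma$ inside $\mathcal{A}_g$ so that
Propositions \ref{prop:test} and \ref{prop:cone} both apply. Then $S_\sigma$ is
smooth and not exceptional, and its total focal surface contains $K$. It has a
line near $\ell'$, so its general line meets $K$ transversally. By (F2), the
cone $K$ is not part of the strict focal surface.
\end{proof}

\begin{remark} \rm
Unlike the quadric in Section \ref{sec3}, a surface swept out as in (F3) cannot
acquire a higher multiplicity from its component of $\Phi$, unless it is a
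plane. To see this, write the congruence near a general line of $C$ as
$z_{11}=A$ and $z_{12}=B$, where now $A$ and $B$ are functions of $u=z_{21}$ and
$v=z_{22}$ without constant or linear terms. The equation of $\Phi$ is
$B_us^2+(A_u-B_v)s-A_v=0$. If its coefficients vanish doubly along $C$, then all
second derivatives of $A$ and $B$ vanish at the origin. The plane $\Pi$ in (F3)
is $y_1=A_u\,y_2$ up to terms of order two. Hence $\Pi$ is stationary at a
general point of $C$, and so it is constant.
\end{remark}

\section{Focal Components of Small Degree}
\label{sec5}

In Theorem \ref{thm:quadric}, one fixed surface is touched by smooth congruences
of arbitrarily large degree. We now prove that this property characterizes the
smooth quadric.

\begin{theorem}
\label{thm:only}
For every integer $e$ there is a number $d_0(e)$ with the following property.
Let $S$ be a smooth congruence of degree greater than $d_0(e)$ whose strict focal
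surface has a component $Y$ of degree $e$. Then $Y$ is a smooth quadric, and $S$
is one of the congruences $S_f$ of Section \ref{sec3}.
\end{theorem}

By (F2), the congruence $S$ lies in the closure $W_Y$ of the set of lines tangent
to $Y$ at smooth points. Since $a>0$, the surface $Y$ is not a plane. Hence
$W_Y$ is an irreducible hypersurface in $G$. Its equation has degree at most
$e(e-1)$, the largest possible class of a plane section of $Y$.
Theorem \ref{thm:only} follows from Proposition \ref{prop:Sf} and the next two
results.

\begin{lemma}
\label{lem:normal}
Let $Y$ be an irreducible surface that is not a plane. If $W_Y$ is normal, then
$Y$ is a smooth quadric.
\end{lemma}

\begin{proof}
By Zariski's Main Theorem, a birational morphism to a normal variety is an open
immersion on the set of points that are isolated in their fibers.

Suppose first that $Y$ is developable. Its tangent planes form a curve $Y^*$ in
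the dual space, which is not a line. The pairs $(\Pi,\ell)$ with $\Pi$ a smooth
point of $Y^*$ and $\ell \subset \Pi$ form a threefold that maps birationally to
$W_Y$, with finite fibers. This map is not injective, because any two planes
share a line. Hence $W_Y$ is not normal.

So $Y$ is not developable. Consider the threefold of pairs $(x,\ell)$, where
$\ell$ is tangent to $Y$ at the smooth point $x$. It maps birationally to $W_Y$,
by biduality for plane sections. Suppose that $\ell$ is a flex at $x$ and
$\ell \not\subset Y$. Then $(x,\ell)$ is isolated in its fiber. However, moving
$x$ along $\ell$ preserves the tangency to first order, so the map is ramified
at $(x,\ell)$. This is impossible. We conclude that both asymptotic lines at a
general point of $Y$ lie in $Y$. A doubly ruled surface that is not a plane is a
smooth quadric.
\end{proof}

\begin{proposition}
\label{prop:normal}
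Let $W \subset G$ be an irreducible hypersurface defined by a form of degree
$k$. If $W$ is not normal, then the degree of a smooth congruence in $W$ is
bounded in terms of $k$.
\end{proposition}

The proof maps the normal bundle of the congruence to a line bundle by the
differential of the equation of $W$. This device goes back to Ellingsrud and
Peskine \cite{EP} for surfaces in $\PP^4$, and it was used for congruences in
\cite{AS}. For related results on smooth divisors of hypersurfaces in projective
space, see \cite{EF, EFG}.

\begin{proof}
Choose a resolution $X \to W$ that is an isomorphism over the smooth locus, and
on which the Jacobian ideal of $W$ becomes the ideal of a divisor $E$. The
differential of the equation of $W$ gives a surjection
$$ T_G|_X \,\longrightarrow\, \OO_X(D), \qquad \text{where } D = kH-E. $$
Since $T_G$ is globally generated, $D$ is nef. A hypersurface in $G$ that is not
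normal is singular along a surface. Hence $H^2E \geq 1$. From $H^3=2k$ we get
\begin{equation}
\label{eq:defect}
H^2D \,\leq\, 2k^2-1 .
\end{equation}
Fix an ample divisor $M$ on $X$ such that $M-K_X$ is ample. All implied
constants below depend only on the intersection numbers of $H$, $D$ and $M$.
The choices above can be made simultaneously over a dense open subset of any
irreducible family of hypersurfaces. By Noetherian induction, we may therefore
assume that these constants depend only on $k$.

Let $S \subset W$ be a smooth congruence of large degree $d=a+b$, with normal
bundle $N$ in $G$. Then $S$ is not contained in the singular locus of $W$. Let
$T \subset X$ be its strict transform, and let $\widehat S \to T$ be a
resolution. A general cone over $S$ in $\PP^5$, with a line as vertex, is a
hypersurface of degree at most $d$ that does not contain $W$. Hence $dH-T$ is
linearly equivalent to an effective divisor. It follows that the product of $T$
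with any two of the nef classes $H,D,M$ is $O(d)$.

The surjection above vanishes on the tangent bundle of $S$. On $\widehat S$ it
thus induces a surjection from $N$ onto $\OO(D)$. This gives
$c_2(N)=(c_1(N)-D)\cdot D$. The class $c_1(N)=K_S+4H$ is nef, because $N$ is
globally generated, and $E$ restricts to an effective divisor on $\widehat S$.
Therefore
\begin{equation}
\label{eq:gradient}
\frac{d^2}{2} \,\leq\, a^2+b^2 \,=\, c_2(N) \,\leq\, c_1(N)\cdot D
\,\leq\, k\,c_1(N)\cdot H .
\end{equation}
Let $J$ be either $H$ or $D$. Since $J$ is nef and pulled back from $X$, we have
$$ K_S \cdot J \,\leq\, K_{\widehat S}\cdot J \,\leq\, (K_X+T)\,T\,J
\,\leq\, T^2J + O(d). $$
The first inequality holds because $S$ is smooth. The second is adjunction,
together with the fact that the conductor of $T$ is effective. Combining this
with (\ref{eq:gradient}) yields
\begin{equation}
\label{eq:two}
T^2D \,\geq\, \frac{d^2}{2}-O(d) \qquad \text{and} \qquad
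T^2H \,\geq\, \frac{d^2}{2k}-O(d).
\end{equation}
Note that $D$ is not numerically trivial, by (\ref{eq:gradient}). Since $H$ is
nef and big, this implies $H^2D>0$.

We now write $T=\frac{d}{2k}H+\beta$. Then $\beta H^2=0$ and
$T^2H=\frac{d^2}{2k}+\beta^2H$. The second inequality in (\ref{eq:two}) says
that $-\beta^2H \leq O(d)$. By the Hodge Index Theorem, the form
$(\gamma,\gamma') \mapsto \gamma\gamma'H$ is negative semidefinite on the
classes with $\gamma H^2=0$. The Cauchy--Schwarz inequality, applied to $\beta$
and $D-\frac{H^2D}{2k}H$, gives $\beta HD=O(\sqrt d\,)$. We finally apply the
Hodge Index Theorem to the form $(\gamma,\gamma') \mapsto \gamma\gamma'D$, and
we use (\ref{eq:defect}):
$$ T^2D \,\leq\, \frac{(THD)^2}{H^2D} \,=\,
\frac{d^2}{4k^2}\,H^2D + O(d^{3/2}) \,\leq\,
\frac{d^2}{2}-\frac{d^2}{4k^2}+O(d^{3/2}). $$
For large $d$ this contradicts the first inequality in (\ref{eq:two}).
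\end{proof}

\end{document}
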